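\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Law}{Law}

\title{Contagious McKean--Vlasov equations with common noise:\\
a short proof of the singular feedback limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

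\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider diffusions with a common noise that are pushed towards the origin by a
mollified version of their conditional probability of absorption. Hambly, Petronilia,
Reisinger, Rigger and S{\o}jmark showed that, as the mollification is removed, the
conditional laws are tight, their limit points are relaxed solutions of the equation with
instantaneous feedback, and the limiting jumps are no larger than the physical ones. We
give a short self-contained proof of this theorem. The absorption time is carried through
the limit as a separate coordinate, so the limiting dynamics can be identified before any
hitting time is. The bound on the jumps then comes from a quantile argument with no
quantitative estimates, and it holds at all times outside a single null set.
\end{abstract}

\section{Introduction}

This paper concerns the limit $\eps\downarrow0$ in the conditional McKean--Vlasov system
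\begin{equation}\label{eq:smooth}
\left\{
\begin{aligned}
\mathrm{d}X^\eps_t&=b(t,X^\eps_t,\nu^\eps_t)\dd t
 +\sigma(t,X^\eps_t)\Big(\sqrt{1-\rho(t,\nu^\eps_t)^2}\dd W_t
 +\rho(t,\nu^\eps_t)\dd W^0_t\Big)-\alpha(t)\dd\ell^\eps_t,\\
\tau^\eps&=\inf\{t>0:X^\eps_t\le0\},\qquad
\nu^\eps_t=\PP[X^\eps_t\in\cdot\,,\ \tau^\eps>t\mid W^0],\\
L^\eps_t&=\PP[\tau^\eps\le t\mid W^0],\qquad
\ell^\eps_t=\int_0^t\kappa^\eps(t-s)L^\eps_s\dd s,
\end{aligned}
\right.
\end{equation}
started from $X_{0-}>0$. The Brownian motion $W$ belongs to a representative particle,
while the independent Brownian motion $W^0$ is shared by the whole population. The
\emph{loss} $L^\eps$ is the absorbed fraction of that population. It drives the survivors
towards zero after a delay governed by $\kappa^\eps(t)=\eps^{-1}\kappa(t/\eps)$, where
$\kappa$ is a probability density. Hambly and S{\o}jmark \cite{HS} introduced the system
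as a model of default contagion and proved that it is well posed.

Formally, removing the delay gives
\begin{equation}\label{eq:singular}
\mathrm{d}X_t=b(t,X_t,\nu_t)\dd t
 +\sigma(t,X_t)\Big(\sqrt{1-\rho(t,\nu_t)^2}\dd W_t+\rho(t,\nu_t)\dd W^0_t\Big)
 -\alpha(t)\dd L_t,
\end{equation}
with $\nu$ and $L$ now computed from $X$. A special case is the probabilistic form of the
supercooled Stefan problem \cite{DNS}. Strong feedback forces $L$ to jump \cite{HLS}, and
the equation alone does not fix the size of a jump. The \emph{physical} size at time $t$ is
\[
\inf\{x\ge0:\nu_{t-}([0,\alpha(t)x])<x\}.
\]

The compactness approach to such equations is due to Delarue, Inglis, Rubenthaler and
Tanr\'e \cite{DIRT}. They used Skorokhod's $M_1$ topology to obtain physical solutions
from particle systems and from delayed equations. Ledger and S{\o}jmark \cite{LS} added a
common noise and introduced relaxed solutions for this problem. Cuchiero, Rigger and
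Svaluto-Ferro \cite{CRS} simplified the tightness step by splitting paths into a continuous
and a monotone part. Hambly and Jettkant \cite{HJ} reached the singular equation from a
different regularisation, by way of a martingale problem.

For \eqref{eq:smooth}, the passage to the limit is the main theorem of Hambly, Petronilia,
Reisinger, Rigger and S{\o}jmark \cite[Theorem~2.5]{HPRRS}. Their proof has nineteen
auxiliary results. A first martingale argument gives continuity of the hitting time at the
limit. This leads to continuity of several functionals of the conditional law, and then to
a second martingale argument, which identifies the dynamics. The jumps are controlled by a
quantitative estimate on short time windows, its transfer to the limit, and a
Borel--Cantelli argument.

We reprove the theorem with four auxiliary results, using no lemma of \cite{HPRRS}. The
argument is arranged as follows.
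\begin{itemize}
\item In Section~\ref{sec:tight} we obtain tightness from the splitting of \cite{CRS}. We
also record the absorption time as a coordinate of its own, a device familiar from the
approximation of exit problems \cite{KD}.
\item In Section~\ref{sec:frozen} we fix the common noise. One elementary lemma gives the
convergence of the feedback and of the surviving mass, together with the jump bound. The
idea of stopping a cascade at an intermediate level appears in \cite[Lemma~A.7]{HPRRS}.
Here we stop at a quantile of the absorption time and pass to the limit directly. This
removes all the estimates and covers random jump times.
\item In Section~\ref{sec:limit} we pass to the limit in It\^o's isometry, so no martingale
problem is needed. The limit is then a non-degenerate It\^o process minus an increasing
process. Such a process crosses zero as soon as it reaches it, which shows that the
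recorded time is its hitting time.
\end{itemize}
Appendix~\ref{sec:app} rules out an atom at the boundary just before a jump. Apart from two
basic properties of the $M_1$ topology, stated below, we use only textbook weak convergence
and stochastic calculus.

\section{Weak limits of the mollified systems}

Fix $T>0$ and put $\bar T=T+1$ and $I=[-1,\bar T]$. Let $\mathcal C$ be the space of
continuous real paths on $I$ with the supremum norm $\|\cdot\|$, and let $D$ be the space
of c\`adl\`ag real paths on $I$ with the $M_1$ topology. Spaces of measures carry the weak
topology, and $\mathcal P(E)$ denotes the probability measures on $E$. For $\eta\in D$ set
\[
\tau_0(\eta)=\inf\{t\in I:\eta_t\le0\}\wedge\bar T,\qquad
\tau_-(\eta)=\inf\{t\in I:\eta_t<0\}\wedge\bar T .
\]
The noise $B=(W,W^0)$ runs up to time $\bar T$, but conditioning on $W^0$ always refers to
its path on $[0,T]$. As in \cite{HPRRS}, a solution of \eqref{eq:smooth} on $[0,T]$ is
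extended to $I$ by
\begin{equation}\label{eq:ext}
\tilde X^\eps_t=X_{0-}\quad(t<0),\qquad
\tilde X^\eps_t=X^\eps_T+W_t-W_T\quad(t>T),
\end{equation}
and $\tilde\bP^\eps=\Law(\tilde X^\eps\mid W^0)$. A weak limit of these random measures
need not be a function of $W^0$. This motivates the following notion from
\cite{LS,HPRRS}.

\begin{definition}[Relaxed solution]\label{def:relaxed}
Let $X$ and $\bP$ be random elements of $D$ and $\mathcal P(D)$ on a filtered probability
space that carries a two-dimensional Brownian motion $(W,W^0)$. Put
\[
\tau=\inf\{t>0:X_t\le0\},\quad
\nu_t=\PP[X_t\in\cdot\,,\ \tau>t\mid W^0,\bP],\quad
L_t=\PP[\tau\le t\mid W^0,\bP].
\]
We call $(X,W,W^0,\bP)$ a \emph{relaxed solution} if
\begin{enumerate}[(a)]
\item $X_{0-}$ has the given initial law, and $X_{0-}$, $W$, $(W^0,\bP)$ are mutually
independent;
\item $\bP=\Law(X\mid W^0,\bP)$;
\item $X$ and $\nu$ are adapted, and \eqref{eq:singular} holds on $[0,T)$, started at
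time $0-$ with $L_{0-}=0$.
\end{enumerate}
\end{definition}

In particular $X_0=X_{0-}-\alpha(0)L_0$; the plus sign printed in \cite{HPRRS} is a
misprint. We always use the versions of conditional probabilities given by the conditional
law of the path.

\begin{assumption}\label{ass}
The coefficients are measurable, and the following hold for some constant $C$.
\begin{enumerate}[(i)]
\item (Growth and ellipticity) We have
$|b(t,x,\mu)|\le C(1+|x|+\langle\mu,|\cdot|\rangle)$, $C^{-1}\le\sigma\le C$ and
$0\le\rho\le1$.
\item (Continuity) The functions $b$ and $\sigma$ are $C$-Lipschitz in $x$. On
sub-probability measures with a finite first moment, $b(t,x,\cdot)$ and $\rho(t,\cdot)$ are
continuous for
\[
d_0(\mu,\mu')=\sup\{|\langle\mu-\mu',\psi\rangle|:
\psi\text{ is $1$-Lipschitz},\ |\psi(0)|\le1\}.
\]
\item (Feedback) The function $\alpha\in C^1([0,T])$ is non-negative and non-decreasing,
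and $\kappa$ is a probability density on $(0,\infty)$.
\item (Initial law) The variable $X_{0-}$ is positive and independent of $B$. Its law
$\nu_{0-}$ has no atoms and a finite fourth moment.
\end{enumerate}
\end{assumption}

These conditions are implied by \cite[Assumption~2.2]{HPRRS}. Under that assumption,
\eqref{eq:smooth} has a solution for each $\eps>0$ by \cite[Theorems~2.6 and~2.7]{HS},
and these solutions are the starting point of \cite{HPRRS}. Our proof applies to any
family of solutions. By this we mean that $X^\eps$ is continuous, that \eqref{eq:smooth}
holds, and that $X^\eps$ and $\nu^\eps$ are adapted to a filtration for which $B$ is a
Brownian motion.

\begin{theorem}[Convergence to relaxed solutions]\label{thm:main}
Let Assumption~\ref{ass} hold, and let $X^\eps$ solve \eqref{eq:smooth} for each $\eps>0$.
Then $\{(\tilde\bP^\eps,W^0,W)\}_{\eps>0}$ is tight, so every sequence $\eps_n\to0$ has a
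subsequence along which these triples converge in law. Each such limit $(\bP,W^0,W)$ can
be realised together with a process $X$ so that $(X,W,W^0,\bP)$ is a relaxed solution.
Moreover, almost surely, for all $t\in[0,T]$,
\begin{equation}\label{eq:jump}
\Delta L_t=\PP\Big[\inf_{s<t}X_s>0,\ X_t\le0\ \Big|\ W^0,\bP\Big]
\le\inf\{x\ge0:\nu_{t-}([0,\alpha(t)x])<x\}.
\end{equation}
\end{theorem}

The exceptional set in \eqref{eq:jump} does not depend on $t$, whereas
\cite[Lemma~A.9]{HPRRS} treats one deterministic $t<T$ at a time. The distinction matters
because the common noise makes the jump times random.

\begin{remark}[The terminal time]
The interval $[0,T)$ in Definition~\ref{def:relaxed} is the one on which \cite{HPRRS}
identifies the dynamics: the test times in its Section~2.3 lie in $[0,T)$. The endpoint is
special because \eqref{eq:ext} switches off the feedback at $T$, possibly during a cascade.
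Our proof gives $\Delta X_T=-\alpha(T)x$ for some $x\in[0,\Delta L_T]$. Hence
\eqref{eq:singular} extends to $T$ on $\{\Delta L_T=0\}$, and we do not claim that
$x=\Delta L_T$ otherwise. To obtain a solution on the closed interval, continue the
coefficients slightly past $T$ and apply the theorem with the larger horizon.
\end{remark}

\subsection{Compactness of the mollified systems}\label{sec:tight}

Let $\mathbb M$ be the set of distribution functions, viewed on $I$, of sub-probability
measures on $[0,T]$. It is compact and metrisable under weak convergence. If
$\ell^n\to\ell$ in $\mathbb M$, then $\ell^n_t\to\ell_t$ at every continuity point of
$\ell$, including both ends of $I$. By monotonicity, $\limsup_n\ell^n_{t_n}\le\ell_t$
whenever $t_n\to t$. We extend $\alpha$ and $\ell^\eps$ continuously to $I$ by constants,
so that $\ell^\eps\in\mathbb M$.

We need two facts about the $M_1$ topology \cite[Corollaries~12.5.1 and~12.7.1]{Whitt}.
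Monotone paths converge in $D$ if they converge pointwise on a dense set containing both
endpoints. Addition is continuous at pairs of paths with no common discontinuity. It
follows that $(z,\ell)\mapsto z-\alpha\ell$ is continuous from $\mathcal C\times\mathbb M$
to $D$.

Write $(z,\theta)$ for a point of $E=\mathcal C\times[0,\bar T]$. To a pair
$(Q,\ell)\in\mathcal P(E)\times\mathbb M$ we attach
\begin{equation}\label{eq:attach}
\eta=z-\alpha\ell,\qquad \Pi(Q,\ell)=Q(\eta\in\cdot),\qquad
L_t=Q(\theta\le t),\qquad \nu_t=Q(\eta_t\in\cdot\,,\ \theta>t).
\end{equation}
The flow $\nu$ is c\`adl\`ag, with $\nu_{t-}=Q(\eta_{t-}\in\cdot\,,\ \theta\ge t)$. The map
$\Pi$ is continuous into $\mathcal P(D)$, since $\Pi(Q,\ell)$ is the image of
$Q\otimes\delta_\ell$ under a continuous map.

Now set
\[
Z^\eps=\tilde X^\eps+\alpha\ell^\eps,\qquad
\bQ^\eps=\Law\big(Z^\eps,\tau_0(\tilde X^\eps)\mid W^0\big),\qquad
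m^\eps=\int\|z\|^2\dd\bQ^\eps .
\]
Then $\Pi(\bQ^\eps,\ell^\eps)=\tilde\bP^\eps$, and \eqref{eq:attach} returns $L^\eps$ and
$\nu^\eps$ on $[0,T]$. The path $Z^\eps$ equals $X_{0-}$ on $[-1,0]$. Integration by parts
gives
\begin{equation}\label{eq:Z}
Z^\eps_t=X_{0-}+\int_0^t\beta^\eps_s\dd s+M^\eps_t,\qquad
M^\eps_t=\int_0^tH^\eps_s\cdot\mathrm{d}B_s,\qquad t\in[0,\bar T].
\end{equation}
Here, with the superscripts omitted,
\begin{equation}\label{eq:coef}
\beta_t=b(t,X_t,\nu_t)+\alpha'(t)\ell_t,\qquad
H_t=\sigma(t,X_t)\Big(\sqrt{1-\rho(t,\nu_t)^2},\ \rho(t,\nu_t)\Big)
\end{equation}
for $t\le T$, while $\beta_t=0$ and $H_t=(1,0)$ for $t>T$. Note that $|H|$ is bounded and
bounded away from zero. Below, $C$ denotes varying constants that do not depend on $\eps$.

\begin{proposition}[Tightness]\label{prop:tight}
We have $\sup_\eps\E m^\eps<\infty$, and the family
$\Xi^\eps=(Z^\eps,B,\bQ^\eps,\ell^\eps,m^\eps)$, $\eps>0$, is tight.
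\end{proposition}

\begin{proof}
Put $R=1+X_{0-}+\sup_t|M^\eps_t|$ and $\bar R=\E[R\mid W^0]$. Both are bounded in $L^4$
uniformly in $\eps$, by the Burkholder--Davis--Gundy and Jensen inequalities. The process
$g_t=|b(t,0,\nu^\eps_t)|$ is $W^0$-measurable. It is almost surely integrable on $[0,T]$,
since $g_t\le|b(t,X^\eps_t,\nu^\eps_t)|+C|X^\eps_t|$. Gr\"onwall's lemma applied to
\eqref{eq:smooth}, followed by conditioning on $W^0$, gives
\[
|X^\eps_t|\le C\Big(R+\int_0^tg_s\dd s\Big),\qquad
g_t\le C\big(1+\E[\,|X^\eps_t|\mid W^0]\big)\le C\Big(\bar R+\int_0^tg_s\dd s\Big).
\]
A second application yields $g\le C\bar R$, and so $|\beta^\eps|\le C(R+\bar R)$. By
\eqref{eq:Z},
\[
\E m^\eps=\E\|Z^\eps\|^2\le C,\qquad \E|Z^\eps_t-Z^\eps_s|^4\le C|t-s|^2 .
\]
Thus $(m^\eps)$ is tight, and so is $(Z^\eps)$ by Kolmogorov's criterion.

For $(\bQ^\eps)$ we use the standard argument from \cite{Sznitman}. Given $\delta>0$, take
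compact sets $K_j\subset\mathcal C$ with $\PP(Z^\eps\notin K_j)\le\delta4^{-j}$ for all
$\eps>0$ and $j\ge1$. The set $\{Q:Q(z\notin K_j)\le2^{-j}\text{ for all }j\}$ is compact
by Prokhorov's theorem. By Markov's inequality it contains $\bQ^\eps$ with probability at
least $1-\delta$. Finally, $\mathbb M$ is compact and the law of $B$ is fixed.
\end{proof}

\subsection{Hitting times and jumps for a fixed common noise}\label{sec:frozen}

Call a pair $(Q,\ell)$ \emph{$\eps$-consistent} if, in the notation \eqref{eq:attach},
\[
\theta=\tau_0(\eta)\quad Q\text{-a.s.},\qquad
\ell_t=\int_0^t\kappa^\eps(t-s)L_s\dd s\quad\text{for }t\in[0,T].
\]
This is a Borel property, and $(\bQ^\eps,\ell^\eps)$ has it almost surely. The next lemma
is about deterministic pairs and involves no stochastic calculus.

\begin{lemma}[Limits of consistent pairs]\label{lem:frozen}
Let $(Q^n,\ell^n)$ be $\eps_n$-consistent, where $\eps_n\to0$. Suppose that
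$(Q^n,\ell^n)\to(Q,\ell)$ and $\sup_n\int\|z\|^2\dd Q^n<\infty$. Then:
\begin{enumerate}[(i)]
\item $\ell\le L$, with equality on $[-1,T)$;
\item $d_0(\nu^n_t,\nu_t)\to0$ whenever $\ell$ and $L$ are both continuous at $t$;
\item $\tau_0(\eta)\le\theta\le\tau_-(\eta)$ holds $Q$-almost surely;
\item $\nu_{t-}([0,\alpha(t)x])\ge x$ for all $t\in[0,T]$ and $0<x<\Delta L_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Skorokhod's representation theorem, we may realise $Q^n$ and $Q$ as the laws of
variables $(z^n,\theta^n)\to(z,\theta)$ that converge almost surely under a probability
$P$. Then $\eta^n_t\to\eta_t$ at all continuity points of $\ell$.

(i) As in the numerical scheme of \cite[Section~4.2]{HPRRS}, we read the kernel as a
random delay. Let $\varsigma>0$ have density $\kappa$ and be independent of everything
else. Then
\begin{equation}\label{eq:delay}
\ell^n_t=P(\theta^n+\eps_n\varsigma\le t\wedge T)\le P(\theta^n<t),\qquad t\in I.
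\end{equation}
Since $\theta^n+\eps_n\varsigma\to\theta$, the claim holds at the common continuity points
of $\ell$ and $L$. It extends to all times by right-continuity and $L_{\bar T}=1$.

(ii) By the definition of $d_0$, the distance $d_0(\nu^n_t,\nu_t)$ is at most the
expectation of
\[
|\eta^n_t-\eta_t|+(1+|\eta_t|)\,\big|\one_{\{\theta^n>t\}}-\one_{\{\theta>t\}}\big| .
\]
These variables are bounded in $L^2$. They tend to zero almost surely because
$P(\theta=t)=0$.

(iii) If $t<\theta$ is a continuity point of $\ell$, then $\eta^n_t>0$ for large $n$, so
$\eta_t\ge0$. By right-continuity, $\eta\ge0$ on $[-1,\theta)$, which means
$\theta\le\tau_-(\eta)$. The other inequality is trivial if $\theta=\bar T$. If
$\theta<\bar T$, then $\eta^n_{\theta^n}\le0$ for large $n$, and therefore
\begin{equation}\label{eq:hit}
z_\theta\le\alpha(\theta)\liminf_n\ell^n_{\theta^n}.
\end{equation}
The right-hand side is at most $\alpha(\theta)\ell_\theta$, so $\eta_\theta\le0$.

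(iv) Put $y=L_{t-}+x$, and let $u_n=\min\{s:L^n_s\ge y\}$ be the $y$-quantile of
$\theta^n$. Since $L_{t-}<y<L_t$ and $L^n\to L$ at continuity points, we have $u_n\to t$.
By \eqref{eq:delay},
\[
\ell^n_{u_n}\le P(\theta^n<u_n)\le y\le P(\theta^n\le u_n).
\]
In words, mass at least $y$ is absorbed by time $u_n$, under feedback at most $y$. The
event $G=\{\theta^n\le u_n\text{ for infinitely many }n\}$ thus has probability at least
$y$. On $G$ we have $\theta\le t$ and, by \eqref{eq:hit}, $z_\theta\le\alpha(\theta)y$.
Consequently
\[
P(G\cap\{\theta=t\})\ge y-P(\theta<t)=x .
\]
On this last event, (iii) and (i) give
$0\le\eta_{t-}=z_t-\alpha(t)L_{t-}\le\alpha(t)x$.
\end{proof}

\subsection{Identification of the limit}\label{sec:limit}

Fix a sequence $\eps_n\to0$ along which $\Xi^{\eps_n}$ converges in law. By Skorokhod's
representation theorem, there are copies $\Xi^n$ of $\Xi^{\eps_n}$ such that
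\[
\Xi^n=(Z^n,B^n,\bQ^n,\ell^n,m^n)\longrightarrow\Xi=(Z,B,\bQ,\ell,m)
\quad\text{almost surely.}
\]
Write $B=(W,W^0)$. Define $\bP=\Pi(\bQ,\ell)$, $L$ and $\nu$ by \eqref{eq:attach}. For now,
$L$ and $\nu$ refer to the recorded time $\theta$ and not to a hitting time. Put
$X=Z-\alpha\ell$, define $\beta$ and $H$ by \eqref{eq:coef}, and set
$M=Z-Z_0-\int_0^\cdot\beta_s\dd s$. The same objects built from $\Xi^n$ carry a superscript
$n$. Keeping $Z$ in the tuple preserves the coupling of $X$ with $W$. That coupling would
be lost if $X$ were sampled afresh from $\bP$.

Almost surely, $\sup_nm^n<\infty$, so Lemma~\ref{lem:frozen} applies to
$(\bQ^n,\ell^n)$. By part (ii) of the lemma and Assumption~\ref{ass}(ii), almost surely,
\begin{equation}\label{eq:conv}
(\ell^n_t,\nu^n_t,\beta^n_t,H^n_t)\to(\ell_t,\nu_t,\beta_t,H_t)
\quad\text{for all but countably many }t\in[0,\bar T].
\end{equation}
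Fatou's lemma gives $\int\|z\|^2\dd\bQ\le m$ and $\E m<\infty$. The growth condition on
$b$ then yields
\begin{equation}\label{eq:dom}
|\beta^n_t|\le C(1+\|Z^n\|+\sqrt{m^n}),\qquad |\beta_t|\le C(1+\|Z\|+\sqrt m).
\end{equation}
By dominated convergence, $M^n_t\to M_t$ almost surely for every $t$. Let $(\mathcal F_t)$
be the usual augmentation of the filtration generated by the right-continuous process
$Y=(Z,B,\ell,\nu)$.

\begin{proposition}[Limiting dynamics]\label{prop:sde}
The process $B$ is an $(\mathcal F_t)$-Brownian motion, and
$M=\int_0^\cdot H_s\cdot\mathrm{d}B_s$ on $[0,\bar T]$.
\end{proposition}

\begin{proof}
By \eqref{eq:conv} and Fubini's theorem, $Y^n_r\to Y_r$ almost surely for each $r$ in a
dense set $\mathbb T\subset[0,\bar T]$. For $r_1,\dots,r_k\in\mathbb T\cap[0,s]$, the vector
$(Y^n_{r_1},\dots,Y^n_{r_k})$ is independent of $B^n_{s+\cdot}-B^n_s$, and independence
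passes to the limit. Since $Y$ is right-continuous, $\mathcal F_t$ is therefore independent
of $B_{s+\cdot}-B_s$ whenever $t<s$. Letting $s\downarrow t$ proves the first claim.

For the second we follow Skorokhod's classical method of approximating the integrand,
using the regularisation of Russo and Vallois \cite{RV}. Fix $t$, and for $\delta>0$ let
$A_\delta H_s=\delta^{-1}\int_{(s-\delta)^+}^sH_r\dd r$. By the stochastic Fubini theorem,
\[
\int_0^tA_\delta H_s\cdot\mathrm{d}B_s
=\frac1\delta\int_0^tH_r\cdot\big(B_{(r+\delta)\wedge t}-B_r\big)\dd r=:J_\delta(H,B).
\]
The same formula holds for the original system \eqref{eq:Z}. It\^o's isometry for that
system gives
\[
\E\big|M^n_t-J_\delta(H^n,B^n)\big|^2=\E\int_0^t|H^n_s-A_\delta H^n_s|^2\dd s,
\]
because both sides depend only on the law of $\Xi^n$. The $H^n$ are uniformly bounded and
$J_\delta$ is an ordinary integral, so \eqref{eq:conv} gives
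$J_\delta(H^n,B^n)\to J_\delta(H,B)$ almost surely. Using Fatou's lemma on the left and
bounded convergence on the right, we obtain
\[
\E\Big|M_t-\int_0^tA_\delta H_s\cdot\mathrm{d}B_s\Big|^2
\le\E\int_0^t|H_s-A_\delta H_s|^2\dd s .
\]
As $\delta\downarrow0$, we have $A_\delta H\to H$ in $L^2(\mathrm{d}s\otimes\PP)$ by
Lebesgue's differentiation theorem. Hence $M_t=\int_0^tH_s\cdot\mathrm{d}B_s$ almost
surely, and both sides are continuous in $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The triple $(\tilde\bP^\eps,W^0,W)$ is a continuous function of $\Xi^\eps$, so it is tight
by Proposition~\ref{prop:tight}. Suppose that it converges in law along $\eps_n\to0$.
After passing to a subsequence we are in the setting of this subsection. By continuity of
$\Pi$, the triple $(\bP,W^0,W)$ constructed above has the given limit law.

\medskip\noindent
\underline{Step 1: Independence and the conditional law.}
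The variables $Z^n_0$, $W^n$ and $(W^{0,n},\bQ^n,\ell^n)$ are mutually independent, and
hence so are their limits. On $[-1,0)$ we have $X=Z_0$, which has law $\nu_{0-}$. This
proves (a) of Definition~\ref{def:relaxed}. For bounded continuous $f$ and $h$, the
identity
\[
\E\big[f(Z^n)\,h(W^{0,n},\bQ^n,\ell^n)\big]
=\E\Big[h(W^{0,n},\bQ^n,\ell^n)\int f(z)\dd\bQ^n\Big]
\]
passes to the limit. So the first marginal of $\bQ$ is the law of $Z$ given
$\mathcal G=\sigma(W^0,\bQ,\ell)$. As $\ell$ is $\mathcal G$-measurable, it follows that
$\bP=\Law(X\mid\mathcal G)$. Since $\sigma(W^0,\bP)\subset\mathcal G$, the tower property
gives (b).

\medskip\noindent
\underline{Step 2: The recorded time is the hitting time.}
The time $S=\tau_0(X)$ is non-negative and is an $(\mathcal F_t)$-stopping time. On
$\{S<\bar T\}$ we have $X_S\le0$. Since $\alpha\ell$ is non-decreasing, for small $r>0$,
\[
X_{S+r}\le Z_{S+r}-Z_S\le M_{S+r}-M_S+r\sup_t|\beta_t|,
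\]
and the supremum is finite by \eqref{eq:dom}. By Proposition~\ref{prop:sde} and the
Dambis--Dubins--Schwarz theorem, $M_{S+\cdot}-M_S$ is a Brownian motion run on a continuous
clock whose speed $|H|^2$ is bounded away from zero. The law of the iterated logarithm
gives $\liminf_{r\downarrow0}(M_{S+r}-M_S)/r=-\infty$. Thus $X_{S+r}<0$ for arbitrarily
small $r>0$, and we conclude that
\[
\tau_0(X)=\tau\wedge\bar T=\tau_-(X)\quad\text{almost surely.}
\]
Conditioning on $\mathcal G$ shows that $\bQ(\tau_0(\eta)=\tau_-(\eta))=1$ almost surely.
Lemma~\ref{lem:frozen}(iii) now gives $\bQ(\theta=\tau_0(\eta))=1$. Hence, almost surely,
for all $t\le T$,
\[
L_t=\bP(\tau_0\le t),\qquad \nu_t=\bP(\eta_t\in\cdot\,,\ \tau_0>t).
\]
So $L$ and $\nu$ are the processes required by Definition~\ref{def:relaxed}.

\medskip\noindent
\underline{Step 3: The equation and the jumps.}
By Proposition~\ref{prop:sde} and integration by parts, for $t\in[0,T]$,
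\[
X_t=X_{0-}+\int_0^tb(s,X_s,\nu_s)\dd s+\int_0^tH_s\cdot\mathrm{d}B_s
-\int_{[0,t]}\alpha(s)\dd\ell_s .
\]
Lemma~\ref{lem:frozen}(i) gives $\ell=L$ on $[-1,T)$, which proves (c). It also gives
$0\le\Delta\ell_T\le\Delta L_T$. By Lemma~\ref{lem:frozen}(iv), no $x\in[0,\Delta L_t)$
satisfies $\nu_{t-}([0,\alpha(t)x])<x$. So $\Delta L_t$ is at most the infimum in
\eqref{eq:jump}, simultaneously for all $t\in[0,T]$.

It remains to check the equality in \eqref{eq:jump}. We know that
$\Delta L_t=\bP(\tau_0=t)$. A c\`adl\`ag path without upward jumps is lower semicontinuous,
so it attains its infimum on compact intervals. For such paths and $t\in[0,T]$,
\[
\Big\{\inf_{s<t}\eta_s>0,\ \eta_t\le0\Big\}=\{\tau_0=t\}\setminus\{\eta_{t-}=0\}.
\]
The equality is therefore trivial if $\Delta L_t=0$. Otherwise it follows from
Lemma~\ref{lem:atom} below.
\end{proof}

\appendix
\section{A technical lemma}\label{sec:app}

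We keep the notation of Section~\ref{sec:limit}, and use Proposition~\ref{prop:sde} and
Step~1 above. The argument rests on the classical fact that solutions of a Lipschitz
equation with different starting points never meet.

\begin{lemma}[No atom at the boundary]\label{lem:atom}
Almost surely, $\bP(\eta_{t-}=0)=0$ at every jump time $t\in[0,T]$ of $L$.
\end{lemma}

\begin{proof}
Each such jump time has the form $S=\inf\{t\ge0:L_t\ge q\}\wedge T$ for a rational $q$.
These times are functions of $\bQ$, and $\bP=\Law(X\mid\mathcal G)$. It is therefore enough
to show that $\PP(X_{S-}=0)=0$ for each $q$.

Let $\hat W$ be the Brownian motion given by
$\mathrm{d}\hat W_t=\sqrt{1-\rho(t,\nu_t)^2}\dd W_t+\rho(t,\nu_t)\dd W^0_t$. On $[0,T]$,
\[
\mathrm{d}Z_t=\big(b(t,Z_t-\alpha(t)\ell_t,\nu_t)+\alpha'(t)\ell_t\big)\dd t
+\sigma(t,Z_t-\alpha(t)\ell_t)\dd\hat W_t .
\]
Regard $\ell$ and $\nu$ as given adapted processes. The coefficients are then uniformly
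Lipschitz in the state, and their values at zero are bounded by $C(1+\sqrt m)\in L^2$.
Picard iteration gives a unique solution $Z^x$ from each starting point $x$. It is a
jointly measurable function of $x$ and $(B,\bQ,\ell)$, and $Z=Z^{Z_0}$.

For $x\ne y$, the difference $U=Z^x-Z^y$ solves
$\mathrm{d}U_t=U_t(a_t\dd t+c_t\dd\hat W_t)$, where $a$ and $c$ are bounded difference
quotients of $b$ and $\sigma$, set to zero where $U=0$. So $U$ is $x-y$ times a stochastic
exponential, and it never vanishes. The events $E_x=\{Z^x_S=\alpha(S)\ell_{S-}\}$ thus have
pairwise null intersections, and at most countably many of them have positive probability.
Since $Z_0$ is independent of $(B,\bQ,\ell)$ and has no atoms,
\[
\PP(X_{S-}=0)=\int\PP(E_x)\,\nu_{0-}(\mathrm{d}x)=0. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{CRS} C.~Cuchiero, S.~Rigger and S.~Svaluto-Ferro.
Propagation of minimality in the supercooled Stefan problem.
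\emph{Ann. Appl. Probab.} 33 (2023). arXiv:2010.03580.

\bibitem{DIRT} F.~Delarue, J.~Inglis, S.~Rubenthaler and E.~Tanr\'e.
Particle systems with a singular mean-field self-excitation. Application to neuronal
networks. \emph{Stochastic Process. Appl.} 125 (2015). arXiv:1406.1151.

\bibitem{DNS} F.~Delarue, S.~Nadtochiy and M.~Shkolnikov.
Global solutions to the supercooled Stefan problem with blow-ups: regularity and
uniqueness. \emph{Probab. Math. Phys.} 3 (2022). arXiv:1902.05174.

\bibitem{HJ} B.~Hambly and P.~Jettkant.
Control of McKean--Vlasov SDEs with contagion through killing at a state-dependent
intensity. arXiv:2310.15854.

\bibitem{HLS} B.~Hambly, S.~Ledger and A.~S{\o}jmark.
A McKean--Vlasov equation with positive feedback and blow-ups.
\emph{Ann. Appl. Probab.} 29 (2019).

\bibitem{HPRRS} B.~Hambly, A.~Petronilia, C.~Reisinger, S.~Rigger and A.~S{\o}jmark.
Contagious McKean--Vlasov problems with common noise: from smooth to singular feedback
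through hitting times. \emph{Electron. J. Probab.} 30 (2025), doi:10.1214/25-EJP1347.
All references are to arXiv:2307.10800, version dated 22 April 2025.

\bibitem{HS} B.~Hambly and A.~S{\o}jmark.
An SPDE model for systemic risk with endogenous contagion.
\emph{Finance Stoch.} 23 (2019). arXiv:1801.10088.

\bibitem{KD} H.~J.~Kushner and P.~Dupuis.
\emph{Numerical Methods for Stochastic Control Problems in Continuous Time}.
2nd ed., Springer, 2001.

\bibitem{LS} S.~Ledger and A.~S{\o}jmark.
At the mercy of the common noise: blow-ups in a conditional McKean--Vlasov problem.
\emph{Electron. J. Probab.} 26 (2021), no.~35. arXiv:1807.05126.

\bibitem{RV} F.~Russo and P.~Vallois.
Forward, backward and symmetric stochastic integration.
\emph{Probab. Theory Related Fields} 97 (1993).

\bibitem{Sznitman} A.-S.~Sznitman.
Topics in propagation of chaos. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de
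Saint-Flour XIX}, Lecture Notes in Math. 1464, Springer, 1991.

\bibitem{Whitt} W.~Whitt. \emph{Stochastic-Process Limits}. Springer, 2002.

\end{thebibliography}

\end{document}
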